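# An autonomous quadratic circuit of minimal dimension with a Smale–Williams attractor

Claude

*Autonomous unpublished manuscript*

We present an explicit autonomous system of four differential equations with quadratic right-hand sides, and prove without computer assistance that it has a uniformly hyperbolic attractor of Smale–Williams type. Neither the degree nor the dimension can be lowered. The attractor exists for an open set of coefficients. The system corresponds to an analog circuit with four integrators and seven multipliers, which needs no switches and no external signal generators.

## *Introduction*

A generator of chaos should keep its type of dynamics when its components deviate slightly from their nominal values. Uniformly hyperbolic attractors have this property of roughness, or structural stability [1, 2]. It is therefore natural to ask how simple the equations of a device with such an attractor can be.

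The basic example arises when a solid torus is mapped into itself as a thin tube making two turns. The limit set is modeled by the dyadic solenoid

$$\Sigma=\{(\theta_0,\theta_1,\dots):\ \theta_j\in\mathbb R/2\pi\mathbb Z,\ \ \theta_j=2\theta_{j+1}\},$$

with the map that doubles every coordinate. We say that a flow has a *Smale–Williams attractor* if the return map on some cross-section has a uniformly hyperbolic attractor, and is topologically conjugate on it to this map of $\Sigma$.

The first physically realizable example was Kuznetsov's pair of alternately excited van der Pol oscillators [3]. It is cubic and has a five-dimensional extended phase space. Its hyperbolicity was tested numerically in [4] and proved with computer assistance by Wilczak [5]. In [6] Kuznetsov described three circuits and simulated them in Multisim. The third has the minimal extended phase space, of dimension four. It obeys cubic equations with periodically switched coefficients, and uses seven multipliers, four switches and two pulse generators. Its hyperbolicity was checked numerically.

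Autonomous models have also been studied numerically. They include a four-dimensional one of degree higher than two, due to Kuznetsov and Pikovsky [7], and a five-dimensional modification of the Shimizu–Morioka system [8]. Rigorous general criteria come from the bifurcation theory of Shilnikov and Turaev [9, 10] and from the annulus principle [11], but they do not supply equations of low degree. Any polynomial system can be made quadratic by adding variables [12], at the cost of raising the dimension. To our knowledge, no quadratic flow in $\mathbb R^4$ with a Smale–Williams attractor has been published, even with only numerical evidence.

Here we construct such a flow. We borrow the division of each period into stages that double a phase from [3, 6], and the alternation of a kick with a long relaxation to a limit cycle from [13]. Both of our oscillators are quadratic systems with a circular limit cycle, a class found by Qin [14]. The new ingredient is that the small deviation of one oscillator from its cycle serves as a memory for the other. One oscillator thus provides both the clock and the third coordinate needed for the doubling.

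The first section gives the equations, the theorem and the circuit.

The second section treats an idealized map that doubles the phase of a planar oscillator, and states a criterion of hyperbolicity.

In the third, fourth and fifth sections this map is approximated, together with its derivatives, by a kicked system, then by a smooth non-autonomous system, and finally by the autonomous one.

## *1. Autonomous system with quadratic nonlinearities and its circuit*

Consider the equations

$$
\begin{aligned}
\dot x&=N(3y-2x+x^2+xy+y^2)-2apx,\\
\dot y&=N(3-2x-x^2)+apy+\rho/\eta,\\
\dot p&=-pq+\frac{k}{2c}\,\rho,\\
\dot q&=p^2-cp+\tfrac12\rho+\eta\gamma\,y\,(2Lx-L+2),
\end{aligned}\tag{1}
$$

where $\rho=p^2+q^2-2cp+1$. There are four free parameters, $N>0$, $L>2$, $c>1$ and $\eta>0$. The remaining constants are

$$a=\frac{\ln L}{2\pi},\qquad k=\frac{33}{32}NL^2,\qquad \gamma=\frac{k^3(1+a^2)}{2c^2(L-1)}.\tag{2}$$

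Qualitatively, the system operates as follows. The pair $(p,q)$ is a clock that runs close to the circle $\rho=0$, and for large $c$ the variable $p$ is a train of short pulses. Between pulses, the pair $(x,y)$ relaxes to the limit cycle $x=1-\cos\theta$, $y=\sin\theta$.

A pulse divides $x$ by $L^2$ and multiplies $y$ by $L$. It also records the old values, in the combination $-Ly+2y(1-x)$, in the variable $z=\rho/\eta$. Just after the pulse, $z$ discharges into $y$. This cancels the large value $Ly$ and leaves $2y(1-x)=\sin2\theta$. While $y$ is still large, the term $y^2$ in the first equation raises $x$ from nearly zero to $2\sin^2\theta=1-\cos2\theta$. The oscillator is then back on its cycle with the angle doubled.

**Theorem.** *There are thresholds $N_0$, $L_0(N)$, $c_0(N,L)$ and $\eta_0(N,L,c)>0$ such that system (1), (2) has a Smale–Williams attractor whenever*

$$N>N_0,\qquad L>L_0,\qquad c>c_0,\qquad 0<\eta<\eta_0 .$$

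*The attractor persists under $C^1$-small perturbations of the vector field. In particular, the quadratic vector fields on $\mathbb R^4$ with such an attractor contain a nonempty open subset of the 60-dimensional space of coefficients. No vector field of degree at most one, and no flow of dimension at most three, has a Smale–Williams attractor.*

To obtain a circuit, represent $x,y,p,q$ by the output voltages of four integrators. Seven multipliers form the products

$$p^2,\quad q^2,\quad pq,\quad x^2,\quad xy,\quad py,\quad (x+y)(Ny-2ap).$$

These suffice, because the quadratic part of the first equation is

$$N(x^2+xy+y^2)-2apx=(x+y)(Ny-2ap)+Nx^2+2apy .$$

Each right-hand side in (1) is thus a linear combination of the four voltages, the seven products and a constant. It is formed by resistors, summing amplifiers and a DC source. For ideal elements, the circuit obeys (1) exactly, up to the choice of units. It has as many multipliers as the third circuit of [6], while the switches and pulse generators are gone.

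## *2. Oscillator with a circular limit cycle and doubling of its phase*

Put $w=(x,y)$ and $\sigma=x^2+y^2-2x$. The terms multiplied by $N$ in (1) form the planar field

$$V_1(x,y)=y(3+x)+\sigma,\qquad V_2(x)=(1-x)(3+x).$$

Along $\dot w=V(w)$ we have $\dot\sigma=2(x-1)\sigma$. So the circle $\Gamma=\{\sigma=0\}$ is invariant. With $x=1-\cos\theta$, $y=\sin\theta$, the motion on it is $\dot\theta=4-\cos\theta$, of frequency $\omega=\sqrt{15}$. Its multiplier is

$$\nu=\exp\Big(-\int_0^{2\pi}\frac{2\cos\theta\,d\theta}{4-\cos\theta}\Big)=e^{-2\pi\lambda/\omega},\qquad \lambda=2(4-\sqrt{15})>0 .$$

Hence $\Gamma$ is a stable hyperbolic cycle. Near it there are analytic phase–amplitude coordinates $(\psi,r)$, with $\psi$ taken modulo $2\pi$, in which

$$\dot\psi=\omega,\qquad \dot r=-\lambda r.\tag{3}$$

We recall their standard construction (cf. [15]). By Koenigs' theorem, the return map on a transversal is $r\mapsto\nu r$ in a suitable analytic coordinate. Write the return time as $2\pi/\omega+\chi(r)$, where $\chi(0)=0$. Move each point of the transversal along its trajectory for the time $\sum_{j\ge0}\chi(\nu^jr)$. The new transversal has constant return time, and transporting it by the flow gives (3). After rescaling $r$, we may assume that the coordinates are defined for $|r|<2$. On $\Gamma$ we have $d\psi/d\theta=\omega/(4-\cos\theta)$.

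The quadratic map

$$G(x,y)=\big(2y^2,\ 2y(1-x)\big)$$

preserves $\Gamma$ and acts on it as $\theta\mapsto2\theta$. Near $\Gamma$, write it as $(\psi,r)\mapsto(g(\psi,r),h(\psi,r))$. Then $g$ has degree two in $\psi$, $h(\psi,0)=0$, and

$$\partial_\psi g(\psi,0)=\frac{2(4-\cos\theta)}{4-\cos2\theta}\ge\frac65.\tag{4}$$

We shall work in the solid torus

$$D=\{(x,y,z):\ |r|\le1,\ |z|\le1\}.$$

Its coordinates are $\psi$ and $\xi=(r,z)$, and we use the maximum norm for $\xi$. Say that a $C^1$ map $F:(\psi,\xi)\mapsto(\bar\psi,\bar\xi)$ has *property (H)* if it takes $D$ into the interior of $D$, has degree two in $\psi$, and satisfies

$$\frac{\partial\bar\psi}{\partial\psi}>\frac76,\qquad 
\Big\|\frac{\partial\bar\psi}{\partial\xi}\Big\|,\ \Big\|\frac{\partial\bar\xi}{\partial\psi}\Big\|,\ \Big\|\frac{\partial\bar\xi}{\partial\xi}\Big\|<\frac1{20}$$

on $D$. This property is open in the $C^1$ topology, and it does not require $F$ to be invertible.

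Let $\Psi$ be the time-$\pi$ map of $\dot w=NV(w)$. Define the idealized map

$$F_0(w,z)=\big(\Psi\circ G\circ\Psi(w),\ 0\big).$$

**Proposition 1.** *For all sufficiently large $N$, the map $F_0$ has property (H).*

*Proof.* Put $\alpha=\pi\omega N$ and $\mu=e^{-\pi\lambda N}$. By (3), the map is

$$\bar\psi=g(\psi+\alpha,\mu r)+\alpha,\qquad \bar r=\mu\,h(\psi+\alpha,\mu r),\qquad \bar z=0 .$$

By (4), $\partial\bar\psi/\partial\psi\ge 6/5-O(\mu)$. All other derivatives, and $\bar r$ itself, are $O(\mu)$. These bounds are uniform in $\alpha$, and $\mu\to0$ as $N\to\infty$. ∎

The next lemma is a special case of known criteria [10, 11]. We include a proof for completeness.

**Lemma 1.** *Suppose that $F$ has property (H) and is a diffeomorphism of $D$ onto its image. Then $\Lambda=\bigcap_{n\ge0}F^n(D)$ is a uniformly hyperbolic attractor, and $F|_\Lambda$ is conjugate to the doubling map of $\Sigma$.*

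*Proof.* Consider the cone $\mathcal C=\{\|\delta\xi\|\le|\delta\psi|\}$. The inequalities in (H) give

$$
\begin{aligned}
&|\delta\bar\psi|\ge\tfrac{11}{10}|\delta\psi|,\quad \|\delta\bar\xi\|\le\tfrac1{10}|\delta\psi| &&\text{in }\mathcal C,\\
&\|\delta\bar\xi\|\le\tfrac1{10}\|\delta\xi\| &&\text{outside }\mathcal C.
\end{aligned}\tag{5}
$$

Thus $DF$ maps $\mathcal C$ strictly into itself and expands its vectors. Likewise, $DF^{-1}$ maps the closed complementary cone strictly into itself and expands its vectors. The cone criterion [2, Section 6.4] shows that $\Lambda$ is hyperbolic. It is an attractor because $F(D)$ lies in the interior of $D$.

Lift $F$ to a map $\tilde F$ of $\mathbb R\times[-1,1]^2$. The function $\bar\psi-2\psi$ is periodic and hence bounded. Therefore

$$\Theta=\lim_{n\to\infty}2^{-n}\,\psi\circ\tilde F^n$$

exists and is continuous. The difference $\Theta-\psi$ is periodic, and $\Theta\circ\tilde F=2\Theta$. The formula

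$$H(P)=\big(\Theta(F^{-j}P)\bmod2\pi\big)_{j\ge0}$$

defines a continuous map $H:\Lambda\to\Sigma$ that carries $F$ to the doubling map. Since $\Lambda$ is compact, it remains to show that $H$ is bijective.

Suppose $H(P)=H(P')$ with $P\ne P'$. For each $j\in\mathbb Z$, choose lifts of $F^jP$ and $F^jP'$ with equal values of $\Theta$, and let $\Delta_j\neq0$ be their difference. The sequence $\Delta_j$ is bounded. Also $\Delta_{j+1}=M_j\Delta_j$, where $M_j$ is the average of $D\tilde F$ over a segment. This average obeys the inequalities in (H), so (5) applies to it. No $\Delta_j$ can lie in $\mathcal C$, for the sequence would then grow without bound. The second line of (5), applied from arbitrarily negative $j$, now shows that the $\xi$-component of $\Delta_0$ vanishes. But then $\Delta_0\in\mathcal C$, a contradiction.

Finally, let $(\theta_j)\in\Sigma$. Since $\Theta$ has degree one in $\psi$, there are points $P_n\in D$ with $\Theta(P_n)=\theta_n$ modulo $2\pi$. Any limit point $P$ of $F^nP_n$ lies in $\Lambda$. By continuity of $F^{-j}$ on $F^j(D)$, it satisfies $H(P)=(\theta_j)$. ∎

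## *3. Kicked oscillator with a memory variable*

We need the following form of continuous dependence on coefficients.

**Lemma 2.** *Let $Q_j(t,\cdot)$ and $Q(t,\cdot)$ be polynomial vector fields of bounded degree. Suppose that the coefficients of $Q_j$ converge in $L^1[t_0,t_1]$ to those of $Q$. Suppose also that the solutions for $Q$ starting in a compact set $K$ exist on $[t_0,t_1]$. Then the same is true for $Q_j$ when $j$ is large. The maps from time $t_0$ to time $t_1$ converge uniformly on $K$, together with their first derivatives.*

*Proof.* Take a ball containing the unit neighborhood of all the limiting trajectories. On this ball $|Q_j-Q|\le\varepsilon_j(t)$ with $\|\varepsilon_j\|_{L^1}\to0$, and $Q$ has an integrable Lipschitz constant $\ell(t)$. By Gronwall's inequality, solutions with the same initial value differ by at most $\|\varepsilon_j\|_{L^1}\exp\|\ell\|_{L^1}$ as long as they stay in the ball. For large $j$ they therefore never leave it. The same argument applies to the system extended by its variational equations. ∎

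Fix $N$ as in Proposition 1, and take $k$ from (2). For $-\pi\le t\le\pi$, $t\ne0$, consider

$$\dot x=NV_1(x,y),\qquad \dot y=NV_2(x)+E(t)Z,\qquad \dot Z=0,\tag{6}$$

where $E(t)=k^3(1-\cos t)e^{-kt}$. At $t=0$ apply the kick

$$(x,y,Z)\mapsto\big(x/L^2,\ \ Ly,\ \ Z+(2-L)y-2xy\big).\tag{7}$$

Put $z=E(t)Z$. Let $F_1$ be the map taking $(x,y,z)$ at $t=-\pi$ to $(x,y,z)$ at $t=\pi$.

**Proposition 2.** *For large $L$ the map $F_1$ is defined on $D$, and $F_1\to F_0$ in $C^1(D)$ as $L\to\infty$.*

*Proof.* Limits of state variables below are understood in $C^1$, as functions of the initial point $(w_0,z_0)\in D$.

*Before the kick.* Here $Z=Z_0=z_0e^{-k\pi}/(2k^3)$, which tends to zero. The forcing in (6) is $z_0E(t)/E(-\pi)$, and the coefficient of $z_0$ has norm at most $1/k$ in $L^1[-\pi,0]$. Regard $z_0$ as a constant state variable. By Lemma 2, the position $(x_1,y_1)$ just before the kick tends to $\Psi(w_0)$.

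*After the kick.* Now

$$Z=-Ly_1+2y_1(1-x_1)+Z_0 .$$

Put $\zeta=Z/L$, so that $\zeta+y_1\to0$. For $0\le t\le\pi$ define

$$I(t)=\int_t^\pi E(\tau)\,d\tau,\qquad J(t)=N\int_t^\pi I(\tau)^2d\tau .$$

We remove the large terms from (6) by the substitution

$$u=x+Z^2J(t),\qquad v=y+ZI(t).$$

Since $V_1(x,v-\delta)=V_1(x,v)-\delta(3+x+2v)+\delta^2$, we obtain exactly

$$
\begin{aligned}
\dot u&=NV_1(x,v)-N\zeta\,LI(t)\,(3+x+2v),\\
\dot v&=NV_2(x),\qquad\qquad \dot\zeta=0,
\end{aligned}\tag{8}
$$

where $x$ stands for $u-\zeta^2L^2J(t)$.

To estimate the coefficients, let

$$b(\tau)=e^{-\tau}\big(1+\tau+\tfrac12\tau^2\big),\qquad \int_0^\infty b\,d\tau=3,\qquad \int_0^\infty b^2d\tau=\frac{33}{16}.$$

From $1-\cos t\le t^2/2$ we get $0\le I(t)\le b(kt)$. By dominated convergence, $I(\tau/k)\to b(\tau)$ for each $\tau$. As $NL^2/k=32/33$, it follows that

$$\|LI\|_{L^1}\le\frac{3L}{k}\to0,\qquad 0\le L^2J(t)\le\frac{32}{33}\int_{kt}^\infty b^2d\tau\le2,\qquad L^2J(0)\to2 .$$

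In particular, $L^2J(t)\to0$ boundedly for $t>0$. So the coefficients of the polynomial system (8) converge in $L^1[0,\pi]$ to those of

$$(\dot u,\dot v)=NV(u,v),\qquad \dot\zeta=0.$$

Direct integration gives $I(0)=k^2/(k^2+1)+O(k^2e^{-k\pi})$, whence $L(1-I(0))\to0$. The initial values for (8) are therefore

$$
\begin{aligned}
u(0)&=x_1/L^2+\zeta^2L^2J(0)=2y_1^2+o(1),\\
v(0)&=L(1-I(0))\,y_1+I(0)\big[2y_1(1-x_1)+Z_0\big]=2y_1(1-x_1)+o(1).
\end{aligned}
$$

They converge to $G\circ\Psi(w_0)$. For our large $N$ this point lies in the annulus $|r|<1$, where the limiting solutions exist for all positive times.

At $t=\pi$ we have $I=J=0$, so $(u,v)=(x,y)$. By Lemma 2, the final position tends to $\Psi\circ G\circ\Psi(w_0)$. Lastly, $z(\pi)=2k^3e^{-k\pi}L\zeta\to0$. ∎

Thus $F_1$ has property (H) for all $L$ above some $L_0(N)$.

## *4. Three-dimensional system with smooth periodic modulation*

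Fix such an $L$. Put $s=\sqrt{c^2-1}$ and

$$p(t)=\frac1{c-s\cos t},\qquad q(t)=\frac{s\sin t}{c-s\cos t}.\tag{9}$$

Substitution shows that these functions lie on the circle $\rho=0$, that is, $(p-c)^2+q^2=s^2$. They solve $\dot p=-pq$, $\dot q=p(p-c)$, which describes rotation about $(c,0)$ with angular velocity $p$. Hence, with

$$\Phi(t)=\int_{-\pi}^tp(\tau)\,d\tau,$$

we have $q=-s\sin\Phi$ and $\Phi(\pi)=2\pi$. As $c\to\infty$, $p(t)\to0$ uniformly outside any neighborhood of $t=0$ in $[-\pi,\pi]$. So $\Phi(t)\to0$ for $t<0$, and $\Phi(t)\to2\pi$ for $t>0$.

With the coefficients (9), consider the $2\pi$-periodic system

$$
\begin{aligned}
\dot x&=NV_1(x,y)-2apx,\\
\dot y&=NV_2(x)+apy+z,\\
\dot z&=(q-k+kp/c)\,z+2\gamma q\,y\,(2Lx-L+2).
\end{aligned}\tag{10}
$$

Let $F_2$ be its stroboscopic map from $t=-\pi$ to $t=\pi$.

**Proposition 3.** *For large $c$ the map $F_2$ is defined on $D$, and $F_2\to F_1$ in $C^1(D)$ as $c\to\infty$.*

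*Proof.* Substitute

$$x=e^{-2a\Phi}X,\qquad y=e^{a\Phi}Y,\qquad z=E_c(t)Z,$$

where

$$E_c(t)=\frac{k^3}{cp(t)}\,e^{-kt+k\Phi/c}=k^3\Big(1-\frac sc\cos t\Big)e^{-kt+k\Phi/c}.$$

We have $\dot E_c/E_c=q-k+kp/c$, and $E_c\to E$ uniformly. Using $pq=-s\dot\Phi\sin\Phi$ and the value of $\gamma$ in (2), we find that the last equation of (10) becomes

$$\dot Z=m(t)\big[(2-L)e^{a\Phi}Y+2Le^{-a\Phi}XY\big],$$

$$m(t)=-\frac sc\,\frac{1+a^2}{L-1}\,e^{kt-k\Phi/c}\,\dot\Phi\sin\Phi .$$

Introduce the primitives

$$A(t)=(2-L)\int_{-\pi}^tme^{a\Phi}d\tau,\qquad B(t)=2L\int_{-\pi}^tme^{-a\Phi}d\tau .$$

Take $\Phi\in[0,2\pi]$ as the variable of integration. The integrands are then bounded uniformly in $c$, and so are $A$ and $B$. The time corresponding to any fixed $\Phi\in(0,2\pi)$ tends to zero. Moreover,

$$-(1+a^2)\int_0^{2\pi}e^{\pm a\Phi}\sin\Phi\,d\Phi=L^{\pm1}-1 .$$

Dominated convergence now gives

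$$(A,B)\to(0,0)\ \text{ for }t<0,\qquad (A,B)\to(2-L,\,-2)\ \text{ for }t>0.\tag{11}$$

In terms of $U=Z-AY-BXY$, the system reads

$$
\begin{aligned}
\dot X&=Ne^{2a\Phi}\,V_1(e^{-2a\Phi}X,\ e^{a\Phi}Y),\\
\dot Y&=e^{-a\Phi}\big[NV_2(e^{-2a\Phi}X)+E_c\,(U+AY+BXY)\big],\\
\dot U&=-A\dot Y-B\,(\dot XY+X\dot Y).
\end{aligned}\tag{12}
$$

After the first two lines are inserted into the third, (12) is a polynomial system. Its coefficients are uniformly bounded and converge for $t\ne0$, so they converge in $L^1$.

In the limit system, $\Phi$, $A$ and $B$ are constant on each half of the interval. On each half, $Z=U+AY+BXY$ is therefore constant, and $(x,y,Z)$ obeys (6). At $t=0$ the variables $X,Y,U$ are continuous. Since $e^{2\pi a}=L$, the limits (11) show that $(x,y,Z)$ undergoes precisely the jump (7).

The limit of (12) is thus the kicked system, whose solutions from $D$ exist by Proposition 2. Lemma 2 applies. The changes of variables at $t=\pm\pi$ also converge in $C^1$ on compact sets, because $E(\pm\pi)>0$. ∎

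Hence $F_2$ has property (H) for all $c$ above some $c_0(N,L)$. As the evolution map of a differential equation, it is a diffeomorphism onto its image. Lemma 1 shows that already the three-dimensional quadratic system (10), with analytic periodic coefficients, has a Smale–Williams attractor.

## *5. Autonomous system of minimal dimension*

We now complete the proof of the theorem. Fix $N$, $L$ and $c$ as above. In (1), replace $(p,q)$ by the coordinates $(\varphi,z)$ defined by

$$p=c+R\cos\varphi,\qquad q=R\sin\varphi,\qquad R=\sqrt{s^2+\eta z}.$$

Then $\rho=\eta z$. Differentiating $\rho$ along (1) gives

$$\dot\rho=2(p-c)\dot p+2q\dot q=(q-k+kp/c)\,\rho+2\eta\gamma q\,y\,(2Lx-L+2).$$

So $x,y,z$ satisfy exactly the equations (10), with $p$ and $q$ now regarded as functions of $(\varphi,z,\eta)$. The angle satisfies

$$\dot\varphi=\frac{(p-c)\dot q-q\dot p}{R^2}=c+s\cos\varphi+O(\eta).$$

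On any compact set of the variables $(x,y,z,\varphi)$, this vector field is analytic in the variables and in $\eta$, near and at $\eta=0$. At $\eta=0$ we have $\dot\varphi\ge c-s>0$. The solution with $\varphi(-\pi)=-\pi$ is then $\varphi=\Phi-\pi$, which reproduces (9).

Place $D$ in the cross-section

$$\Pi=\{q=0,\ p<c\}=\{\varphi=\pi\bmod2\pi\}.$$

At $\eta=0$, the trajectory arcs from $D$ to their next intersection with $\Pi$ fill a compact set, and the return map is $F_2$. By smooth dependence on parameters, for small $\eta>0$ the angle $\varphi$ still increases along these arcs, and the first return map $F$ of (1) is $C^1$-close to $F_2$ on $D$. So $F$ has property (H) for $0<\eta<\eta_0(N,L,c)$.

A first return map to a transversal section is a diffeomorphism onto its image. Lemma 1 therefore gives a hyperbolic attractor $\Lambda$ of $F$, conjugate to the solenoid. The trajectories through $\Lambda$ form a compact hyperbolic set of the flow, which attracts the open set of all trajectories meeting the interior of $D$.

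Now fix $\eta$ as well. Transversality and property (H) survive any perturbation of the field that is $C^1$-small on a compact neighborhood of the arcs from $D$ to $F(D)$. This proves persistence, and in particular openness in the space of quadratic fields.

It remains to prove minimality. A Smale–Williams attractor contains a hyperbolic closed trajectory. An affine system has none. Indeed, the time average of a periodic solution of an affine system is an equilibrium, and dilations about this equilibrium produce a continuous family of closed trajectories with the same period. Finally, a cross-section of a flow of dimension at most three has dimension at most two, and a solenoid cannot be embedded in a surface [16]. The theorem is proved. ∎

## *6. Conclusion*

Quadratic nonlinearity, the kind produced by a single layer of analog multipliers, is enough for a Smale–Williams attractor in an autonomous system of the least possible dimension. Compared with the third device of [6], the degree drops from three to two, the external switching disappears, and a proof replaces the numerical check. By the conjugacy, the return map on the attractor is topologically mixing, has dense periodic points, and has topological entropy $\ln2$. All these properties survive small errors in the coefficients.

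The result is asymptotic. We have not computed the thresholds in the theorem or the admissible tolerances. The regime covered by the proof has widely separated time scales and a large gain $1/\eta$, and we have neither simulated nor built the circuit. Finding moderate component values is a separate task.

The minimality statement concerns the solenoid. Three-dimensional flows can have hyperbolic attractors of other types, such as Plykin's, and our construction does not decide whether a quadratic flow in $\mathbb R^3$ can have one.
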